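\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On hyperflexes and the boundedness of $n$-folds with $\kappa(X)=n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Filipazzi's boundedness theorem for minimal klt pairs of Kodaira dimension $\dim(X)-1$, by reducing it to an intersection computation on a fibered surface.
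\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field of characteristic zero.

A set of projective varieties is bounded if its members occur as fibers of finitely many algebraic families.
For log canonical pairs with ample log canonical divisor, Hacon, M\textsuperscript{c}Kernan, and Xu showed that boundedness holds once the dimension, the volume, and a DCC set of coefficients are fixed \cite{HMX18}.
A minimal pair of intermediate Kodaira dimension has no such polarization.
One may bound the base and the general fiber of its Iitaka fibration, but this does not bound the total space, even for elliptic surfaces \cite[\S~3]{Fil24}.
Filipazzi proved that, when the fibers are curves, the missing invariant is the degree of a multisection.
The notation in his theorem is explained in \S~\ref{sec prelim} and Definition~\ref{def vol}.

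\begin{theorem}[{\cite[Theorem 1.1]{Fil24}}]\label{thm main}
Let $n$ and $d$ be positive integers, let $v>0$, and let $\mathcal R\subset\qq\cap[0,1]$ be finite.
Denote by $\mathfrak D(n,v,\Phi(\mathcal R),d)$ the set of $n$-dimensional minimal projective klt pairs $(X,\Delta)$ such that
\begin{itemize}
\item the coefficients of $\Delta$ lie in $\Phi(\mathcal R)$;
\item $\kappa(X,\Delta)=n-1$ and $\vol_{n-1}(X,K_X+\Delta)=v$; and
\item the Iitaka fibration has a multisection of degree $d$.
\end{itemize}
This set is bounded in codimension one.
\end{theorem}

\begin{remark}
We also recover the more precise statement \cite[Theorem 7.2]{Fil24}, in which the bounding family carries the Iitaka fibrations and the pairs induced on their bases.
See Theorem~\ref{thm fibrations}.
\end{remark}

\begin{remark}
When the general fiber is $\pp^1$, our proof does not use the multisection.
In that case, Birkar's work on Fano type fibrations \cite{Bir18} gives boundedness up to isomorphism \cite[Theorem 6.1]{Fil24}.
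We neither use nor reprove this refinement of Theorem~\ref{thm main}.
\end{remark}

The original proof treats rational fibers with \cite{Bir18}.
For elliptic fibers, it bounds the discriminant locus by induction on $n$, bounds suitable models of the Jacobian fibrations, and then reconstructs $X$ from the behavior of Tate--Shafarevich groups in families, following \cite{DG94,Gro94}.
Theorem~\ref{thm main} has since been extended to fibers of any dimension.
Jiao \cite{Jiao22} and Jiang, Jiao, and M.~Zhu \cite{JJZ25} use moduli of polarized log Calabi--Yau pairs and weak semistable reduction.
H.~Zhu \cite{Zhu26} obtains boundedness up to isomorphism, starting from the theorem of Hashizume and Hattori over curves \cite{HH25} and bounding maps to a moduli stack of stable minimal models.

The purpose of this note is to prove Theorem~\ref{thm main} without these tools.
Let $f\colon X\to Y$ be the Iitaka fibration.
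One would like to add the multisection $A$ to the boundary and apply the theory of pairs of general type.
The obstacle is that $A$ is only controlled along the fibers: on a single elliptic surface of positive Mordell--Weil rank, sums of two sections have unbounded self-intersection.
We therefore replace $A$ with its \emph{hyperflex divisor} $S$.
On a general elliptic fiber $F$, it consists of the $d^2$ points $p$ with $dp\sim A|_F$.
If the fibers are rational, we set $S=0$.

\begin{theorem}\label{thm volume}
For $n\geq2$, there is a number $M=M(n,v,\mathcal R,d)$ with the following property.
Let $(X,\Delta)\in\mathfrak D(n,v,\Phi(\mathcal R),d)$, and let $W\to X$ be a log resolution of $(X,\Delta+S)$.
Let $\Sigma$ be the reduced sum of the exceptional divisors and the strict transform of $\Supp(\Delta+S)$.
Then
\[
0<\vol(W,K_W+\Sigma)\leq M.
\]
\end{theorem}

If the volume were large, some pluricanonical section of $(W,\Sigma)$ would vanish to high order along a general fiber.
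We restrict it to the surface lying over a curve section of $Y$ and pass to a relatively minimal model.
There, the order of vanishing is bounded by intersecting with one explicit nef divisor.
In the elliptic case, this works because $S$ is cut out by a Wronskian, and Riemann--Roch cancels the uncontrolled term $A^2$ from the self-intersection of the Wronskian divisor (Lemma~\ref{lem elliptic}).
Theorem~\ref{thm main} follows from Theorem~\ref{thm volume} by a standard argument.

There is no induction on the dimension.
Apart from textbook material, we use Kawamata's semi-ampleness theorem, the canonical bundle formula for fibrations in curves, and general theorems of Hacon, M\textsuperscript{c}Kernan, and Xu on which \cite{Fil24} also rests.
They are stated in \S~\ref{sec prelim}.

Several ideas are borrowed.
The plan of changing the polarization, bounding a log canonical volume, and taking minimal models in families is that of \cite{Jiao22,JJZ25}, where the new polarization comes from a moduli space.
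Cutting down the base appears in \cite{Fil24,Zhu26}.
C.~Jiang \cite{Jia21} bounded volumes of Fano fibrations through the number of fibers that can be subtracted from a divisor.
The use of Wronskians to bound families of curves goes back to Arakelov \cite{Ara71}.
The arguments of \S~\ref{sec gmm} and \S~\ref{sec base} are known, and are included to make the proof complete.
What is new here is the use of the hyperflex divisor, and the resulting direct proof of Theorem~\ref{thm volume} in \S~\ref{sec surfaces} and \S~\ref{sec volume}.

\section{Preliminaries}\label{sec prelim}

\subsection{Conventions}
We follow \cite{KM98}.
Divisors have rational coefficients.
The log discrepancy of a prime divisor $E$ on or over $X$ is written $a_E(X,\Delta)$, and $(X,\Delta)$ is \emph{$\epsilon$-log canonical} if all these numbers are at least $\epsilon$.
A projective pair is \emph{minimal} if $K_X+\Delta$ is nef; it need not be $\qq$-factorial.
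Results stated in the literature over $\mathbb C$ are applied through the Lefschetz principle.

\subsection{Hyperstandard sets}
For a finite set $\mathcal R\subset\qq\cap[0,1]$, put
\[
\Phi(\mathcal R)\coloneqq\{1-a/m \mid a\in\mathcal R,\ m\in\mathbb Z_{>0}\}.
\]
For every $\epsilon>0$, the set $\Phi(\mathcal R)\cap[0,1-\epsilon]$ is finite.
In particular, $\Phi(\mathcal R)$ satisfies the descending chain condition (DCC).

\subsection{Multisections}
Let $f\colon X\to Y$ be a \emph{contraction} of normal varieties, that is, a projective morphism with $f_*\OO_X=\OO_Y$.
A prime divisor is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise.
Suppose that the general fiber $F$ is a curve.
A \emph{multisection of degree $d$} is an effective divisor $A$, with integer coefficients and horizontal components, such that $A\cdot F=d$.
We call $f$ \emph{elliptic} if $F$ has genus one.

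\begin{definition}\label{def hyperflex}
Let $f$ be elliptic, with a multisection $A$ of degree $d$.
Let $Y^\circ\subset Y$ be a smooth dense open set over which $f$ is smooth and $A$ is finite, and put $X^\circ\coloneqq f^{-1}(Y^\circ)$.
The \emph{hyperflex divisor} of $A$ is the reduced closure in $X$ of
\[
\{p\in X^\circ \mid dp\sim A|_{X_{f(p)}}\}.
\]
\end{definition}

This locus is the preimage of the zero section under the map $X^\circ\to\Pic^0(X^\circ/Y^\circ)$, $p\mapsto dp-A$.
Hence, it is an \'etale cover of $Y^\circ$ of degree $d^2$.

\subsection{Minimal models}
Let $(Z,\Theta)$ be a klt pair, projective over $U$.
Let $\phi\colon Z\drar X$ be a \emph{birational contraction} over $U$, that is, a birational map to a normal variety, projective over $U$, whose inverse contracts no divisor.
We call $\phi$ a \emph{good minimal model} over $U$ if $K_X+\phi_*\Theta$ is semi-ample over $U$ and, on a common resolution with maps $p$ to $Z$ and $q$ to $X$, we have
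\begin{equation}\label{eq gmm}
p^*(K_Z+\Theta)=q^*(K_X+\phi_*\Theta)+G,
\end{equation}
where $G\geq0$ is $q$-exceptional and the components of $p_*G$ are exactly the divisors contracted by $\phi$.
Requiring $X$ to be $\qq$-factorial would not affect existence, as one can pass to a small $\qq$-factorialization \cite[Corollary 1.4.3]{BCHM}.

\begin{theorem}[{\cite[Theorem 6.1]{Kaw85}, \cite[Theorem 1.1]{Fuj11}}]\label{thm kawamata}
Let $(X,\Delta)$ be a minimal projective klt pair.
If the Iitaka dimension and the numerical dimension of $K_X+\Delta$ agree, then $K_X+\Delta$ is semi-ample.
\end{theorem}

\subsection{Canonical bundle formula}
Let $(X,\Delta)$ be a projective klt pair, and let $f\colon X\to Y$ be a contraction with $K_X+\Delta\sim_\qq f^*L$.
Let $\rho\colon Y'\to Y$ be a birational contraction from a normal variety, and choose a crepant model $(X',\Delta')\to(X,\Delta)$ with a morphism $f'\colon X'\to Y'$.
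For a prime divisor $P\subset Y'$, let $t_P>0$ be the log canonical threshold of $f'^*P$ with respect to $(X',\Delta')$ over the generic point of $P$.
Put
\[
B_{Y'}\coloneqq\sum_P(1-t_P)P,\qquad M_{Y'}\coloneqq\rho^*L-K_{Y'}-B_{Y'}.
\]

\begin{theorem}[{\cite[Theorem 8.1]{PS09}}]\label{thm cbf}
Assume that $\dim(Y)=\dim(X)-1$.
There is an integer $m\geq2$, depending only on $\dim(X)$ and the horizontal coefficients of $\Delta$, such that the following holds on every sufficiently high resolution $Y'$.
The divisor $mM_{Y'}$ is $\qq$-linearly equivalent to a basepoint-free Cartier divisor, and $M_{Y'}$ pulls back to $M_{Y''}$ on every higher model $Y''$.
\end{theorem}

\subsection{Boundedness}
Let $\mathfrak D$ be a set of projective pairs.
It is \emph{birationally bounded} if there are a projective morphism $\mathcal Z\to U$ of schemes of finite type and a reduced divisor $\mathcal B$ on $\mathcal Z$ with the following property.
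For each $(X,\Delta)\in\mathfrak D$, there are a closed point $u\in U$ and a birational map $\phi\colon\mathcal Z_u\drar X$ such that the divisor $\mathcal B_u$ contains the strict transform of $\Supp(\Delta)$ and the $\phi$-exceptional divisors.
If the maps $\phi$ can be taken to be isomorphisms in codimension one, then $\mathfrak D$ is \emph{bounded in codimension one}.

A simple normal crossing pair is \emph{log smooth over $U$} if the ambient variety and all the strata of the boundary are smooth over $U$.

\begin{theorem}[Hacon--M\textsuperscript{c}Kernan--Xu]\label{thm hmx}
Fix a dimension, a DCC set $I\subset\qq\cap[0,1]$, and positive numbers $v$ and $M$.
\begin{enumerate}
\item The log canonical thresholds of effective Cartier divisors, with respect to log canonical pairs with coefficients in $I$, satisfy the ascending chain condition.
\item There is an integer $r>0$ such that $r(K_Y+\Theta)$ is a very ample Cartier divisor whenever $(Y,\Theta)$ is a projective log canonical pair with coefficients in $I$ and $K_Y+\Theta$ is ample of volume $v$.
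\item The projective simple normal crossing pairs $(W,\Sigma)$ with $\Sigma$ reduced and $0<\vol(W,K_W+\Sigma)\leq M$ are birationally bounded.
\item Let $(\mathcal Z,\mathcal G)$ be a klt pair that is projective and log smooth over a smooth variety $U$.
If one closed fiber has a good minimal model, then $(\mathcal Z,\mathcal G)$ has a good minimal model over $U$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{HMX14}.
Part (2) is \cite[Theorem 1.1]{HMX18}, in the form given in \cite[Theorem 1.2.2]{HMX18b}.
Part (3) is \cite[Theorem 1.3]{HMX14} combined with \cite[Lemma 2.3.4 and Theorem 3.1]{HMX13}; the same combination is the first step in the proof of (2).
Part (4) is \cite[Theorem 1.2]{HMX18}.

\section{Good minimal models}\label{sec gmm}

We first reduce boundedness in codimension one to birational boundedness.
The argument is the usual one; compare the proof of \cite[Theorem 1.6]{HMX14} and Steps 6 and 7 in the proof of \cite[Theorem 7.2]{Fil24}.

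\begin{proposition}\label{prop families}
Fix a rational number $0<\epsilon<1$ and a finite set $I\subset\qq$.
Let $\mathfrak D$ be a birationally bounded set of projective $\epsilon$-log canonical pairs $(X,\Delta)$ with coefficients in $I$ and with $K_X+\Delta$ semi-ample.
Then there are finitely many good minimal models $(\mathcal X,\mathcal D)\to U$, with relative ample models $\mathcal X\to\mathcal Y\to U$, such that the following holds.
For each $(X,\Delta)\in\mathfrak D$ with Iitaka fibration $X\to Y$, some closed fiber admits an isomorphism in codimension one $\mathcal X_u\drar X$ that takes $\mathcal D_u$ to $\Delta$ and lies over an isomorphism $\mathcal Y_u\cong Y$.
\end{proposition}

\begin{proof}
Let $(\mathcal Z,\mathcal B)\to U$ be a birationally bounding family.
We may assume that $U$ is integral and that the points corresponding to $\mathfrak D$ are dense.
By Noetherian induction, we are free to replace $U$ with a dense open subset, or with an \'etale cover of one, finitely many times.
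Whenever we replace $\mathcal Z$ with a resolution, we replace $\mathcal B$ with its strict transform plus the exceptional divisors.
Thus, we may assume that $U$ is smooth and that $(\mathcal Z,\mathcal B)$ is log smooth over $U$.

\smallskip\noindent
{\bf Step 1:} {\it We arrange that the maps $\mathcal Z_u\drar X$ are birational contractions.}

Let $(X,\Delta)$ correspond to $(Z,B)\coloneqq(\mathcal Z_u,\mathcal B_u)$.
Put $\Delta_Z\coloneqq\sum_{P\subset Z}(1-a_P(X,\Delta))P$, so that $\Delta_Z\leq(1-\epsilon)B$.
On a common resolution with maps $p$ to $Z$ and $q$ to $X$, we have
\begin{equation}\label{eq negativity}
p^*(K_Z+\Delta_Z)-q^*(K_X+\Delta)\geq0.
\end{equation}
Indeed, this divisor is $p$-exceptional and $K_X+\Delta$ is nef, so the negativity lemma \cite[Lemma 3.39]{KM98} applies.
Hence, every prime divisor $E\subset X$ satisfies
\[
a_E(Z,(1-\epsilon)B)\leq a_E(X,\Delta)\leq1.
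\]

By \cite[Proposition 2.36]{KM98}, the klt pair $(\mathcal Z,(1-\epsilon)\mathcal B)$ has a log resolution $\mathcal Z'$ on which the positive part of the crepant boundary has smooth support.
After shrinking $U$, this resolution is log smooth over $U$ and has the same property on every fiber.
Then every exceptional divisor over $\mathcal Z'_u$ has log discrepancy greater than $1$ for $(Z,(1-\epsilon)B)$.
So every prime divisor of $X$ appears on $\mathcal Z'_u$, and we replace $\mathcal Z$ with $\mathcal Z'$.

\smallskip\noindent
{\bf Step 2:} {\it We exhibit each $(X,\Delta)$ as a good minimal model of a fiber.}

Let $\Theta$ be the strict transform of $\Delta$ on $Z$, plus the divisors contracted by $Z\drar X$ with coefficient $1-\epsilon/2$.
Then $\Theta-\Delta_Z$ is effective, and its components are exactly the contracted divisors.
By \eqref{eq negativity}, which holds for the new $Z$ as well, $(X,\Delta)$ is a good minimal model of $(Z,\Theta)$.

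After an \'etale base change, the components of $\mathcal B$ have irreducible fibers.
Then $\Theta=\mathcal G_u$ for one of the finitely many divisors $\mathcal G$ supported on $\mathcal B$ with coefficients in $I\cup\{0,1-\epsilon/2\}$.

\smallskip\noindent
{\bf Step 3:} {\it We take minimal models in families.}

For each $\mathcal G$ that occurs, Theorem~\ref{thm hmx}(4) gives a good minimal model $(\mathcal X,\mathcal D)$ of $(\mathcal Z,\mathcal G)$ over $U$.
Let $\mathcal Y$ be its relative ample model.
After shrinking $U$, each $(\mathcal X_u,\mathcal D_u)$ is a good minimal model of $(\mathcal Z_u,\mathcal G_u)$, with Iitaka fibration $\mathcal X_u\to\mathcal Y_u$.

Now $X$ and $\mathcal X_u$ are two good minimal models of $(Z,\Theta)$.
On a common resolution, they give the same divisor $G$ in \eqref{eq gmm}, because $kG$ is the fixed part of $|kp^*(K_Z+\Theta)|$ for $k$ sufficiently divisible.
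Therefore, they contract the same divisors of $Z$ and have the same Iitaka fibration.
Both boundaries are push-forwards of $\Theta$, so they correspond to each other.
\end{proof}

\section{Minimal pairs of Kodaira dimension $n-1$}\label{sec base}

Let $(X,\Delta)$ be a minimal projective klt pair of dimension $n$ with $\kappa(X,\Delta)=n-1$.
As $K_X+\Delta$ is nef and not big, its numerical dimension is also $n-1$.
By Theorem~\ref{thm kawamata}, the Iitaka fibration is a contraction $f\colon X\to Y$, and $K_X+\Delta\sim_\qq f^*L$ with $L$ ample.
The general fiber $F$ is either rational with $\Delta\cdot F=2$, or elliptic with $\Delta\cdot F=0$.

\begin{definition}\label{def vol}
In this situation, $\vol_{n-1}(X,K_X+\Delta)\coloneqq L^{n-1}$.
\end{definition}

The next statement is essentially contained in \cite[\S~5]{Fil24}.

\begin{proposition}\label{prop base}
For $n\geq2$, there are an integer $r>0$ and a rational number $0<\epsilon<1$, depending only on $n$, $v$, and $\mathcal R$, such that every $(X,\Delta)\in\mathfrak D(n,v,\Phi(\mathcal R),d)$ has the following properties.
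\begin{enumerate}
\item There is $\Delta_Y\geq0$ such that $(Y,B_Y+\Delta_Y)$ is a klt pair, $K_Y+B_Y+\Delta_Y\sim_\qq L$, and $H\coloneqq r(K_Y+B_Y+\Delta_Y)$ is a very ample Cartier divisor.
\item The pair $(X,\Delta)$ is $\epsilon$-log canonical, and the nonzero coefficients of $\Delta$ lie in the finite set $\Phi(\mathcal R)\cap[\epsilon,1-\epsilon]$.
\item The number $\ell\coloneqq(L-K_Y)\cdot H^{n-2}$ satisfies $0\leq\ell\leq(n-1)r^{n-1}v+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are only finitely many ways of writing $2$ as a sum of positive elements of a DCC set.
Hence, the horizontal coefficients of $\Delta$ lie in a fixed finite subset of $[0,1)$, and Theorem~\ref{thm cbf} holds with a fixed $m$.
Choose $\rho\colon Y'\to Y$ as in that theorem, with $\Supp(B_{Y'})$ simple normal crossing.
Let $G\sim_\qq mM_{Y'}$ be a general member of a basepoint-free linear system, and put $\Delta_Y\coloneqq\frac1m\rho_*G$.
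Then $K_Y+B_Y+\Delta_Y\sim_\qq L$, and
\begin{equation}\label{eq base}
K_{Y'}+B_{Y'}+\tfrac1mG=\rho^*(K_Y+B_Y+\Delta_Y).
\end{equation}
Since $\Delta\geq0$, we have $B_Y\geq0$.
Thus, $(Y,B_Y+\Delta_Y)$ is a klt pair.
Its coefficients lie in a fixed DCC set by Theorem~\ref{thm hmx}(1), so Theorem~\ref{thm hmx}(2) gives (1).

By Theorem~\ref{thm cbf} and \eqref{eq base}, every prime divisor $P$ over $Y$ satisfies
\[
t_P=a_P(Y',B_{Y'})\geq a_P(Y,B_Y+\Delta_Y)\geq1/r.
\]
The last inequality holds because the pair is klt and $H$ is Cartier.
Let $E$ be a prime divisor over $X$ that does not dominate $Y$.
On the function field of $Y$, the valuation $\ord_E$ restricts to $e\cdot\ord_P$, for some prime divisor $P$ over $Y$ and some integer $e\geq1$.
By the definition of $t_P$, we get $a_E(X,\Delta)\geq e\,t_P\geq1/r$.
If $E$ dominates $Y$, then it is a divisor on $X$, since the generic fiber is a normal curve.
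In that case, $a_E(X,\Delta)$ lies in a fixed finite set of positive numbers.
As the positive elements of $\Phi(\mathcal R)$ are bounded away from $0$, this proves (2).

Finally, $\ell=(B_Y+\Delta_Y)\cdot H^{n-2}\geq0$.
Adjunction on a general curve section gives $-K_Y\cdot H^{n-2}\leq(n-2)H^{n-1}+2$, while $L\cdot H^{n-2}\leq H^{n-1}=r^{n-1}v$.
This proves (3).
\end{proof}

\section{Ruled and elliptic surfaces}\label{sec surfaces}

In this section, $g\colon T\to C$ is a contraction from a normal projective surface to a smooth curve of genus $\gamma$.
We write $F$ for a general fiber and put $K_{T/C}\coloneqq K_T-g^*K_C$.
If $T$ is smooth and $\Gamma\subset T$ is a horizontal integral curve, then adjunction and the Hurwitz formula give
\begin{equation}\label{eq hurwitz}
(K_{T/C}+\Gamma)\cdot\Gamma=2p_a(\Gamma)-2-(\Gamma\cdot F)(2\gamma-2)\geq0.
\end{equation}

\begin{lemma}\label{lem ruled}
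Let $g$ be a $\pp^1$-bundle, and let $\epsilon>0$.
Let $\Delta\geq0$ have horizontal coefficients at most $1-\epsilon$, and assume that $K_{T/C}+\Delta\equiv\ell F$ with $\ell\geq0$.
If $\Delta-\tau F$ is pseudo-effective, then $\tau\leq(2+\epsilon^{-1})\ell$.
\end{lemma}

\begin{proof}
The effective divisor $\epsilon\Delta+\ell F\equiv K_{T/C}+(1+\epsilon)\Delta$ is nef.
To see this, it suffices to test it on curves $\Gamma$ with $\Gamma^2<0$.
Such a curve is horizontal and has coefficient at most $1$ in $(1+\epsilon)\Delta$, so the intersection number is at least $(K_{T/C}+\Gamma)\cdot\Gamma\geq0$.
Since $K_{T/C}^2=0$ and $K_{T/C}\cdot F=-2$, we have $\Delta^2=4\ell$ and $\Delta\cdot F=2$.
Therefore,
\[
0\leq(\epsilon\Delta+\ell F)\cdot(\Delta-\tau F)=4\epsilon\ell+2\ell-2\epsilon\tau.\qedhere
\]
\end{proof}

Suppose now that $T$ is smooth and that $g$ is elliptic and relatively minimal.
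We recall some classical facts \cite[\S\S~III.11, V.7, V.12]{BHPV}.
By Kodaira's formula,
\[
K_{T/C}\equiv\lambda F,\qquad\lambda=\chi(\OO_T)+\sum(1-1/m_i),
\]
where the $m_i$ are the multiplicities of the multiple fibers.
By Noether's formula, $12\chi(\OO_T)$ is the sum of the Euler numbers of the singular fibers.
These are non-negative, and they are positive for fibers containing a rational curve.
Consequently, $0\leq\chi(\OO_T)\leq\lambda$, and at most $12\lambda$ fibers contain a rational curve.

\begin{lemma}\label{lem elliptic}
In this situation, let $S$ be the hyperflex divisor of a multisection $A$ of degree $d$.
If $S-\tau F$ is pseudo-effective, then $\tau\leq(d^2+1)\lambda$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal E\coloneqq g_*\OO_T(A)$ is locally free of rank $d$.
Locally on $T$, trivialize the line bundles $\OO_T(A)$ and $\omega_{T/C}$.
A local basis of $\mathcal E$ then becomes a list of functions $s_1,\ldots,s_d$.
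The natural map $\OO_T\to\Omega^1_{T/C}\to\omega_{T/C}$ becomes a $g^{-1}\OO_C$-linear derivation $\partial$ of $\OO_T$, which is regular also along the singular fibers.
Consider the Wronskian
\[
\det(\partial^{\,i-1}s_j)_{1\leq i,j\leq d}.
\]
If all the $s_j$ are multiplied by a unit $u$, it is multiplied by $u^d$.
If $\partial$ is multiplied by $u$, it is multiplied by $u^{\binom d2}$.
A change of basis of $\mathcal E$ multiplies it by the determinant of that change.
So the local Wronskians glue to a section of $\OO_T(dA+\binom d2K_{T/C})\otimes g^*(\det\mathcal E)^{-1}$.

On a general fiber $F$, this section vanishes at $p$ if and only if a nonzero section of $\OO_F(A)$ vanishes to order $d$ at $p$, that is, if and only if $p\in S$.
Thus, it has a divisor of zeros
\[
0\leq R\equiv dA+\Bigl(\tbinom d2\lambda-\deg\mathcal E\Bigr)F.
\]
Since $R\cdot F=d^2=S\cdot F$, the horizontal part of $R$ is exactly $S$.

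The sheaf $R^1g_*\OO_T(A)$ is torsion, so $\chi(T,\OO_T(A))\leq\chi(C,\mathcal E)$.
By Riemann--Roch on $T$ and on $C$, this reads
\[
\chi(\OO_T)+\tfrac12A^2-\tfrac12d(\lambda+2\gamma-2)\leq\deg\mathcal E+d(1-\gamma).
\]
As $\chi(\OO_T)\geq0$, we get $A^2-2\deg\mathcal E\leq d\lambda$.
Hence,
\[
R^2=d^2\bigl(A^2-2\deg\mathcal E+d(d-1)\lambda\bigr)\leq d^4\lambda.
\]

The effective divisor $R+\lambda F\equiv K_{T/C}+R$ is nef.
Indeed, its degree on a vertical curve $\Gamma$ is $dA\cdot\Gamma\geq0$.
Its only horizontal components are those of $S$.
They have coefficient $1$ in $R$, so its degree on them is non-negative by \eqref{eq hurwitz}.
Therefore,
\[
0\leq(R+\lambda F)\cdot(S-\tau F)\leq(R+\lambda F)\cdot(R-\tau F)\leq d^4\lambda+d^2\lambda-d^2\tau.\qedhere
\]
\end{proof}

We now allow singularities and treat the two cases together.

\begin{proposition}\label{prop surface}
Let $\epsilon>0$, and let $(T,\Delta)$ be a klt pair with nonzero coefficients in $[\epsilon,1-\epsilon]$.
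Assume that $K_{T/C}+\Delta\equiv\ell F$ with $\ell\geq0$.
If $F$ is elliptic, let $S$ be the hyperflex divisor of a multisection of degree $d$; otherwise, let $S=0$.
Let $\mu\colon V\to T$ be a resolution, and let $\Sigma$ be a reduced divisor on $V$ with $\mu_*\Sigma\leq\Supp(\Delta+S)$.
If $K_{V/C}+\Sigma-\tau F$ is pseudo-effective, then
\[
\tau\leq c\,\ell,\qquad\text{where}\quad c\coloneqq d^2+13+(1+\epsilon^{-1})^2.
\]
\end{proposition}

\begin{proof}
The surface $T$ is $\qq$-factorial and has rational singularities \cite[Proposition 4.11 and Theorem 5.22]{KM98}.
The map $\mu$ factors through the minimal resolution $\rho\colon T'\to T$.
Write $K_{T'}+\Delta'=\rho^*(K_T+\Delta)$.
Since $K_{T'}$ is $\rho$-nef, the negativity lemma gives $\Delta'\geq\rho^*\Delta\geq0$.
Contract vertical $(-1)$-curves on $T'$ until a relatively minimal surface $T_0\to C$ is reached.
The push-forward $\Delta_0$ of $\Delta'$ is effective, has the same horizontal coefficients as $\Delta$, and satisfies $K_{T_0/C}+\Delta_0\equiv\ell F$.

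Assume that $F$ is rational.
We have $\mu_*(K_{V/C}+\Sigma)\leq(K_{T/C}+\Delta)+\epsilon^{-1}\Delta$, so $\Delta-\epsilon(\tau-\ell)F$ is pseudo-effective on $T$.
Pulling back to $T'$ and pushing forward to $T_0$, we find that $\Delta_0-\epsilon(\tau-\ell)F$ is pseudo-effective.
By Lemma~\ref{lem ruled}, $\tau\leq(1+\epsilon^{-1})^2\ell$.

Assume that $F$ is elliptic, and write $K_{T_0/C}\equiv\lambda F$.
Then $\Delta_0\equiv(\ell-\lambda)F$, so $0\leq\lambda\leq\ell$.
The strict transform $S_0$ of $S$ is the hyperflex divisor of the strict transform of the multisection.
Let $G$ be the sum of the fibers of $T_0\to C$ that contain a rational curve; there are at most $12\ell$ of them.
The $\mu$-exceptional curves are rational and vertical, so the push-forward of $\Sigma$ to $T_0$ is at most $S_0+\epsilon^{-1}\Delta_0+G$.
It follows that
\[
S_0+(\ell+\epsilon^{-1}\ell+12\ell-\tau)F
\]
is pseudo-effective.
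By Lemma~\ref{lem elliptic}, $\tau\leq(d^2+14+\epsilon^{-1})\ell\leq c\,\ell$.
\end{proof}

\section{Iitaka fibrations in curves}\label{sec volume}

\begin{proof}[Proof of Theorem~\ref{thm volume}]
Take $r$, $\epsilon$, $H$, and $\ell$ from Proposition~\ref{prop base}, and $c$ from Proposition~\ref{prop surface}.
Let $\pi\colon W\to X$ be the log resolution, and put $h\coloneqq f\circ\pi$ and $N\coloneqq K_W+\Sigma$.
The map $\pi$ is an isomorphism outside a closed subset of $X$ of dimension at most $n-2$, which cannot dominate $Y$.
So $f$ and $h$ have the same general fiber $F$, and
\[
N\cdot F\leq b\coloneqq d^2+2\epsilon^{-1}.
\]
Since $\ell$ is bounded and $K_Y\cdot H^{n-2}=r^{n-2}v-\ell$, there is a positive integer $t$, depending only on $n$, $v$, $\mathcal R$, and $d$, with
\begin{equation}\label{eq t}
t-K_Y\cdot H^{n-2}>c\,\ell.
\end{equation}
We prove the theorem with $M\coloneqq nbt^{n-1}$.

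\smallskip\noindent
{\bf Step 1:} {\it The divisor $N$ is big.}

We have $N\sim_\qq h^*L+\Xi$, where $\Xi\coloneqq\sum_{E\subset\Sigma}a_E(X,\Delta)E$.
As $(X,\Delta)$ is klt, $\Xi$ is effective with support $\Sigma$.
The divisor $\Delta+S$ has a horizontal component, so $\Xi$ is big over $Y$.
Since $L$ is ample, $h^*L+\eta\,\Xi$ is big for $0<\eta\ll1$.
Hence, $N$ is big.

\smallskip\noindent
{\bf Step 2:} {\it If $\vol(W,N)>M$, a section of some $kN$ vanishes to order $kt$ along a fiber.}

Fix a general point $y\in Y$, and let $F=h^{-1}(y)$.
Then $Y$ is smooth at $y$.
Over a neighborhood of $y$, the map $\pi$ is an isomorphism, $f$ is smooth, and $\Sigma$ is \'etale.
In the elliptic case, we also have $y\in Y^\circ$, in the notation of Definition~\ref{def hyperflex}.

Let $\mathcal I=\mathfrak m_y\OO_W$ be the ideal of $F$.
The sheaf $\OO_W/\mathcal I^{kt}$ has a filtration whose quotients are $\binom{kt+n-2}{n-1}$ copies of $\OO_F$.
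Therefore,
\[
\dim H^0\bigl(W,\OO_W(kN)\otimes\OO_W/\mathcal I^{kt}\bigr)\leq\binom{kt+n-2}{n-1}(kb+1)=M\,\frac{k^n}{n!}+O(k^{n-1}).
\]
If $\vol(W,N)>M$, it follows that $\OO_W(kN)\otimes\mathcal I^{kt}$ has a nonzero section $s$ for some $k>0$.

\smallskip\noindent
{\bf Step 3:} {\it No such section exists.}

Let $C\subset Y$ be the intersection of $n-2$ general members of $|H|$ through $y$; if $n=2$, this means $C=Y$.
Put $T\coloneqq f^{-1}(C)$ and $V\coloneqq h^{-1}(C)$.
The linear sections through $y$ cover $Y$, so $s|_V\neq0$.
As $\mathcal I\OO_V=\OO_V(-F)$, the divisor $N|_V-tF$ is pseudo-effective.

The members of $|H|$ through $y$ have no other base point, and the chosen ones meet transversally at $y$.
We apply Bertini's theorems away from $F$, and use the choice of $y$ near $F$.
This gives the following properties.
\begin{itemize}
\item The curve $C$ is smooth and connected, and lies in the smooth locus of $Y$.
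\item The surface $T$ is normal, $T\to C$ is a contraction, and $(T,\Delta|_T)$ is klt, with coefficients among those of $\Delta$.
\item The map $\mu\colon V\to T$ is a resolution, and $\Sigma|_V$ is reduced.
The image of the exceptional locus of $\pi$ meets $T$ in a finite set, so $\mu_*(\Sigma|_V)\leq\Supp(\Delta|_T+S|_T)$.
\item In the elliptic case, $C$ avoids the locus where $A$ or $S$ is not finite over $Y$, since this locus has codimension at least $2$ and does not contain $y$.
Thus, $A|_T$ is a multisection of degree $d$, and $S|_T$ is its hyperflex divisor.
\end{itemize}
By adjunction, $K_{T/C}+\Delta|_T\equiv\ell F$, and
\[
N|_V-tF\equiv K_{V/C}+\Sigma|_V-(t-K_Y\cdot H^{n-2})F.
\]
Proposition~\ref{prop surface} now gives $t-K_Y\cdot H^{n-2}\leq c\,\ell$, which contradicts \eqref{eq t}.
\end{proof}

\begin{theorem}\label{thm fibrations}
Fix $n\geq2$, $v$, $\mathcal R$, and $d$.
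There are projective morphisms $\mathcal X\to\mathcal Y\to U$ of schemes of finite type, and reduced divisors $\mathcal B\subset\mathcal X$ and $\mathcal C\subset\mathcal Y$, with the following property.
For each $(X,\Delta)\in\mathfrak D(n,v,\Phi(\mathcal R),d)$, there are a closed point $u\in U$ and an isomorphism in codimension one $(\mathcal X_u,\mathcal B_u)\drar(X,\Supp(\Delta))$ lying over an isomorphism $(\mathcal Y_u,\mathcal C_u)\cong(Y,\Supp(B_Y+\Delta_Y))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm volume} and Theorem~\ref{thm hmx}(3), the pairs $(W,\Sigma)$ are birationally bounded.
Since $\Sigma$ contains the strict transform of $\Supp(\Delta)$ and the exceptional divisors of $W\to X$, so are the pairs $(X,\Delta)$.
By Proposition~\ref{prop base}(2), we may apply Proposition~\ref{prop families}.
The disjoint union of the resulting families gives $\mathcal X\to\mathcal Y\to U$ and $\mathcal B\coloneqq\Supp(\mathcal D)$.

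It remains to construct $\mathcal C$.
The relative ample model $\mathcal Y$ has a relatively very ample divisor whose restriction to $\mathcal Y_u\cong Y$ is $\qq$-linearly equivalent to a fixed multiple of $L$.
The divisor $r(B_Y+\Delta_Y)$ has integer coefficients, so $\Supp(B_Y+\Delta_Y)\cdot H^{n-2}\leq r\ell$.
Thus, these supports have bounded degree in the fibers of $\mathcal Y\to U$.
They are therefore parametrized by a scheme $U'$ of finite type over $U$.
We base change to $U'$ and let $\mathcal C$ be the universal divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
If $n=1$, the pairs are smooth curves of genus one, or copies of $\pp^1$ with a bounded number of marked points, and these are bounded.
If $n\geq2$, the statement is contained in Theorem~\ref{thm fibrations}.
\end{proof}

\end{document}
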